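\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[round,semicolon]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pa}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Ncal}{{\mathcal N}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Scal}{{\mathcal S}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\Zcal}{{\mathcal Z}}
\newcommand{\Rad}{{\mathfrak R}}
\newcommand{\Mind}{{\mathfrak M}^{\rm ind}}
\newcommand{\Mdep}{{\mathfrak M}^{\rm dep}}
\newcommand{\e}{{\rm e}}
\newcommand{\one}{{\mathbf 1}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
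\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\title{The Price of Cross-Sectional Dependence\\ in Estimating Inclusion Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A panel records, in each of $T$ periods, which of up to $n$ items experience an event. We ask how many observations it is worth for estimating the event probability as a function of covariates when nothing is known about the dependence between the events of a period. If the covariates are independent across items, or merely have bounded conditional densities, the answer is $nT$, up to an additive error $1/T$ that does not grow with the model. For every convex class of curves bounded away from zero and one, the minimax squared error under arbitrary dependence has the order of that for $nT$ independent observations plus $1/T$. A corresponding upper bound holds without convexity, and pooled empirical risk minimization obeys its usual oracle inequality with the same additive term. When the probabilities may be arbitrarily small, likelihood fits pay a further factor $\log T/\log\log T$ in Hellinger risk, and in the worst case no estimator avoids it. The upper bounds extend to $\beta$-mixing panels and cover sum-of-squares models with many more parameters than periods. They follow from two decompositions of an arbitrarily labeled sample into a bounded random density and noise that behaves as if it were independent.
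\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec_intro}

Panels of defaults, insurance claims or species sightings are typically wide and short. They follow thousands of items over a modest number of periods and note in each period which items experience an event. The events of a period are tied together by common shocks, by contagion or by competition for a limited number of places, and the analyst seldom knows how. The object to be estimated is the probability of the event as a function of the covariates of an item.

\citet{schneider26} requires of an estimator of this curve that it be flexible, that it tolerate any dependence between the items of a period, and that it come with a theory for unbalanced and serially dependent panels. He proposes two sum-of-squares models and analyzes them with the period as the unit of observation, the usual response to unknown dependence within a cluster. With $M$ parameters, his finite-sample bounds take effect when the number of periods $T$ is at least of order $M^2$. Yet one of his most successful fits has more than $30{,}000$ parameters and is trained on $T=97$ months of about $n=4{,}600$ stocks. The first two requirements pull in opposite directions. A flexible model needs the $nT$ item-periods to count as data, and unrestricted dependence appears to leave only $T$ observations. For a constant curve the pessimistic count is correct, because all items of a period may copy a single coin. The question is whether dependence can do the same harm to each of the $M$ parameters.

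We show that it cannot, provided the covariate of an item is not too well predicted by the covariates of the others. For independent periods,
\begin{equation}\label{headline}
 \text{risk under arbitrary dependence}\ \asymp\ \text{risk with $nT$ independent observations}\ +\ \frac1T .
\end{equation}
However its labels were produced, a period acts on sums over its items like a bounded random curve observed with independent noise. Bounded random curves average at the rate $1/T$ in mean square, in any dimension, and only the noise is sensitive to the size of the model. A random-effects model assumes this structure. We prove that it is always present.

The paper has three contributions. First, a decomposition. The empirical measure of an arbitrarily labeled sample equals a bounded random density plus a conditional expectation of independent Rademacher noise (Theorem~\ref{thm_decomp}). The identity is exact for every $n$. The labels may be any functions of all covariates and of latent variables, and the same holds for the indicators of which items are observed. It follows that the pooled fit over any class, for any Lipschitz loss with quadratic growth, satisfies the Rademacher oracle inequality of $nT$ independent observations with one additional term of order $1/T$ (Theorem~\ref{thm_erm}).

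Second, the minimax risk. We prove~\eqref{headline} for every convex class of curves bounded away from zero and one. For an arbitrary such class, convex or not, the upper bound holds with $nT$ replaced by a fixed fraction of it (Theorem~\ref{thm_minimax}). No smoothness or entropy condition is imposed and no logarithm is lost. Minimax rates known for independent binary regression in this range therefore carry over to panels with unrestricted dependence between the events.

Third, rare events. When the curve may approach zero, errors should be measured relative to its size, and the Hellinger distance replaces the $L^2$ distance. Dependence then has a multiplicative price, and we determine its order. A second decomposition, of Poisson type (Theorem~\ref{thm_poisson}), shows that Poisson and Bernoulli likelihood fits lose at most a factor $\log T/\log\log T$, and an example shows that every estimator can lose that much (Theorem~\ref{thm_rare}). For the two sum-of-squares fits the estimation error is $M/(nT)+1/T$ up to logarithms, without a floor on the probabilities and without conditions on curvature, rank or identification (Corollary~\ref{cor_sos}).

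Section~\ref{sec_estimand} describes the data, the estimand and the condition on the covariates, and Section~\ref{sec_estimators} the estimators. Section~\ref{sec_theory} gives the first two contributions and Section~\ref{sec_rare} the third. Section~\ref{sec_conclusion} concludes with the limits of the results. All proofs are in Appendix~\ref{app_proofs}.

\subsection{Related literature}\label{sec_lit}

Fitting a marginal model as if the items were independent goes back at least to \citet{liangzeger86}. \citet{hansenlee19} give the asymptotics for a parameter of fixed dimension and clusters of growing size, and \citet{schneider26} gives them for a fixed dictionary over the positive semidefinite cone. These results place no restriction on the dependence between the covariates of a cluster. Ours do, and some restriction is necessary for~\eqref{headline} (Section~\ref{sec_cov}).

The additive form of~\eqref{headline} is familiar from functional data analysis. \citet{caiyuan11} find the minimax rate $(nT)^{-2s/(2s+1)}+1/T$ for a univariate mean function of smoothness $s$, and \citet{zhangwang16} describe the same transition for local linear smoothers. The result closest to ours is Theorem~2.1 of \citet{yanyaozhou23}, an oracle inequality for least squares over a general class with the Rademacher fixed point at sample size $nT$ and a term $1/T$. All three papers work with the model $y_{t,i}=f(z_{t,i})+U_t(z_{t,i})+\varepsilon_{t,i}$, where the random curve $U_t$ is independent of the i.i.d.\ covariates and the errors are independent. Conditioning on $U_t$ then makes the items independent. That model admits unbounded responses, which we do not. It excludes a fixed number of events per period, repulsion between events, and any effect of one item's covariate on another item's outcome. \citet{shimizu24} allows general dependence of the errors within clusters and finds the additional variance term for kernel regression. He assumes that the mean of an outcome given all covariates of its cluster depends on its own covariate only, and he bounds the cluster sizes in terms of the bandwidth. We know of no earlier result of the form~\eqref{headline} for general classes without a model for the dependence.

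Our condition on the covariates is the smoothness condition of online learning \citep{rakhlinetal11,haghtalabetal24}, where couplings with independent samples are a standard tool. There a label may depend on the past. Here it may depend on the covariates of all other items, so that there is no order in which the labels are adapted. The two decompositions resemble finite de Finetti theorems \citep{diaconisfreedman80}, but they concern all $n$ items and not a small subset of them. The proof of the second combines the chain rule for entropy, as in information-theoretic proofs of such theorems \citep{brandaoharrow17}, with the reweighting idea of boosting \citep{freund95}. \citet{fangwang26}, following an argument of Chen Li, prove a related statement, that a spread random set is dominated by a product measure after independent thinning. We do not use it. The bound needed here has a random intensity that follows the frequency of the events.

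The passage from the decompositions to risk bounds uses established methods. These are localized and offset Rademacher complexities \citep{bartlettetal05,liangetal15}, the contraction principle \citep{ledouxtalagrand91,meirzhang03}, estimation on a net under a local entropy bound \citep{lecam73,birge83}, which is sharp for convex classes \citep{shrotriyaneykov22}, Hellinger bounds for likelihood fits \citep{vandegeer00,zhang06}, and the coupling of \citet{berbee79} for mixing sequences.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{What can be estimated}\label{sec_estimand}

\subsection{Data and estimand}\label{sec_data}

The data are a strictly stationary sequence of periods $\xi_1,\dots,\xi_T$. Period $t$ lists $n_t\le n$ items, each with a covariate $z_{t,i}$ in a standard Borel space $\Zcal$ and an event indicator $y_{t,i}\in\{0,1\}$. On $\Xcal\coloneqq\Zcal\times\{0,1\}$ define the measures
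\[
 X_t\coloneqq\frac1n\sum_{i\le n_t}\delta_{(z_{t,i},y_{t,i})},\qquad \hat X\coloneqq\frac1T\sum_{t\le T}X_t,\qquad \nu\coloneqq\E X_1 ,
\]
all of mass at most one. We write $X(g)$ for the integral of $g$ against a measure $X$. Let $\mu_1$ be the marginal of $\nu$ on $\Zcal$. The estimand is the function $\bar p:\Zcal\to[0,1]$ determined $\mu_1$-a.e.\ by
\[
 \nu(dz,\{y\})=\bar p_y(z)\,\mu_1(dz),\qquad \bar p_1\coloneqq\bar p,\quad \bar p_0\coloneqq1-\bar p .
\]
This is the composition-averaged margin of \citet{schneider26}, the probability of the event given the item's own covariate. His Proposition~3.1 shows that it is all a function of that covariate can recover. We allow the probability given all covariates of the period to differ from it.

Serial dependence is measured by the coefficient $\beta(b)$, the supremum over $t$ of the total variation distance between the joint law of $(\xi_s)_{s\le t}$ and $(\xi_s)_{s\ge t+b}$ and the product of their laws. Throughout, $b\in\{1,\dots,T\}$ is arbitrary and $T_b\coloneqq\lfloor T/b\rfloor$. Independent periods correspond to $b=1$ and $\beta(1)=0$. The estimators do not use $b$.

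\subsection{What is assumed of the covariates}\label{sec_cov}

If all items of a period share one covariate and one outcome, the panel consists of $T$ observations and~\eqref{headline} fails. The following condition excludes this. It concerns the law of a single period.

\begin{assumption}\label{ass}
There are a probability measure $\mu$ on $\Zcal$, a constant $\kappa\ge1$ and random variables $(z_i,y_i,c_i)\in\Zcal\times\{0,1\}^2$, $i\le n$, such that $X\coloneqq\frac1n\sum_{i\le n}c_i\delta_{(z_i,y_i)}$ has the law of $X_1$ and, almost surely,
\begin{equation}\label{smooth}
 \Pa(z_i\in\cdot\mid z_1,\dots,z_{i-1})\le\kappa\,\mu,\qquad i\le n .
\end{equation}
\end{assumption}

We call the $n$ indices candidates, and $c_i$ indicates that candidate $i$ is present. Condition~\eqref{smooth} holds with $\kappa=1$ for i.i.d.\ covariates. It also holds when the covariates are independent given a latent factor, with conditional densities at most $\kappa$. Nothing is assumed about the law of $(y_i,c_i)_{i\le n}$ given the covariates. The events may thus be those of a network model, a determinantal process or a ranking of the items, and entry and exit may depend on the outcomes and on the other items. The assumption implies $\mu_1\le\kappa\mu$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$.

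%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The estimators}\label{sec_estimators}

All estimators pool the items and ignore their dependence. For a loss $\Lcal$ and an index $f:\Zcal\to\R$ put
\[
 R_T(f)\coloneqq\int\Lcal(f(z),y)\,d\hat X,\qquad R(f)\coloneqq\int\Lcal(f(z),y)\,d\nu .
\]
Given a class $\Fcal$ of indices, a fixed index $f_0$ and a number $\epsilon\ge0$, we study any measurable fit $\hat f$ with
\begin{equation}\label{fit}
 \hat f\in\Fcal,\qquad R_T(\hat f)\le R_T(f_0)+\epsilon .
\end{equation}
A minimizer of $R_T$ over $\Fcal$ satisfies~\eqref{fit} for every $f_0\in\Fcal$ with $\epsilon=0$. A minimizer with a nonnegative penalty satisfies it with $\epsilon$ equal to the penalty of $f_0$. All functions are measurable. Suprema inside expectations are over countable classes, or over classes that can be replaced by a countable subclass.

The two losses of \citet{schneider26}, for an index $f\ge0$, and the probabilities $p_f$ that they fit are
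\begin{equation}\label{losses}
\begin{aligned}
 \Lcal^{\rm Po}(f,y)&\coloneqq f-y\log f, & p_f&\coloneqq\min\{f,1\},\\
 \Lcal^{\log}(f,y)&\coloneqq yf-(1-y)\log(1-\e^{-f}),\qquad & p_f&\coloneqq\e^{-f},
\end{aligned}
\end{equation}
with $0\cdot\infty\coloneqq0$. The first is the Poisson quasi-likelihood. The second is the Bernoulli likelihood, so it covers logistic and probit models through $f=-\log p$. His sum-of-squares index is $\ell_{\bm U}(z)\coloneqq\bm\phi(z)\bm U\bm\phi(z)^\top$, for a row vector $\bm\phi$ of $m$ dictionary functions and a positive semidefinite matrix $\bm U$ with $M\coloneqq m(m+1)/2$ free entries. With the trace penalty the fit solves
\begin{equation}\label{sos}
 \underset{\bm U\succeq\bm 0}{\text{minimize}}\quad R_T(\ell_{\bm U})+\lambda\tr\bm U .
\end{equation}
Our risks and our $\lambda$ are his divided by $n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
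\section{Statistical properties}\label{sec_theory}

The benchmark is the Rademacher process of $N$ independent observations,
\[
 W_N(g)\coloneqq\frac1N\sum_{j\le N}\eta_j\,g(z_j'),
\]
where the $\eta_j$ are uniform signs, the $z'_j$ have law $\mu$, and all are independent.

\subsection{A common component and independent noise}\label{sec_decomp}

\begin{theorem}[Decomposition of a labeled sample]\label{thm_decomp}
Let $z_1,\dots,z_n$ satisfy~\eqref{smooth} and let $v_1,\dots,v_n\in[0,1]$ be arbitrary random variables on the same space. Put $V\coloneqq\frac1n\sum_iv_i\delta_{z_i}$ and let $\Scal$ be the $\sigma$-algebra generated by $(z_i,v_i)_{i\le n}$.
\begin{enumerate}
\item\label{decomp_one} \emph{One period.} There are an $\Scal$-measurable random function $h:\Zcal\to[0,\kappa]$ and, on an extension of the probability space, a copy of $W_n$ such that for every bounded $g$, almost surely,
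\begin{equation}\label{identity}
 V(g)=\int hg\,d\mu+2\kappa\,\E\big[W_n(g)\mid\Scal\big].
\end{equation}
\item\label{decomp_many} \emph{Independent periods.} Let $\hat V$ be the average of $T$ independent copies of $V$, and $(g_k)$ a countable, uniformly bounded family of functions. Then
\begin{equation}\label{uniform}
 \E\sup_k(\hat V-\E V)(g_k)\le\frac{\kappa}{2\sqrt T}\sup_k\|g_k\|+2\kappa\,\E\sup_kW_{nT}(g_k),
\end{equation}
and for all $\gamma>0$ and $a_k\ge0$,
\begin{equation}\label{offset}
 \E\sup_k\big\{(\hat V-\E V)(g_k)-\gamma\|g_k\|^2-a_k\big\}\le\frac{\kappa^2}{16\gamma T}+\E\sup_k\big\{2\kappa W_{nT}(g_k)-a_k\big\}.
\end{equation}
\end{enumerate}
\end{theorem}

The function $h$ plays the part of a random effect, and one $h$ serves all $g$. It may depend on the covariates and need not be smooth. The conditional expectation in~\eqref{identity} is harmless, since it can only decrease the mean of a convex functional. The construction visits the items one at a time. It replaces each by a signed point that carries the item's residual on average and is exactly independent of the covariates still to be visited. Those covariates therefore stay as unpredictable as they were, even when the labels seen so far reveal much about them.

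For indicators of a class of sets of VC dimension $d$, the right-hand side of~\eqref{uniform} is of order $\kappa(T^{-1/2}+\sqrt{d/(nT)})$, where $T$ independent observations would give $\sqrt{d/T}$. Inequality~\eqref{offset} is the localized form, which gives fast rates.

\subsection{The pooled fit}\label{sec_erm}

For a class $\Gcal$ and $c>0$ define the offset complexity
\[
 \Rad_N(\Gcal,c)\coloneqq\E\sup_{g\in\Gcal}\big\{W_N(g)-c\|g\|^2\big\}.
\]
It involves only independent draws from $\mu$.

\begin{theorem}[Oracle inequality]\label{thm_erm}
Let Assumption~\ref{ass} hold. Let $f_\star$, $f_0$ and the members of $\Fcal$ take values in an interval of length $D$ on which $\Lcal(\cdot,0)$ and $\Lcal(\cdot,1)$ are $L$-Lipschitz. Suppose that for some $\gamma>0$
\begin{equation}\label{growth}
 R(f)-R(f_\star)\ge\gamma\|f-f_\star\|^2\qquad\text{for all }f\in\Fcal .
\end{equation}
Then every fit~\eqref{fit} satisfies
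\begin{equation}\label{oracle}
\begin{split}
 \E R(\hat f)-R(f_\star)\le{}&2\big(R(f_0)-R(f_\star)+\epsilon\big)+8\kappa L\,\Rad_{nT_b}\Big(\Fcal-f_\star,\frac{\gamma}{16\kappa L}\Big)\\
 &+\frac{2\kappa^2L^2}{\gamma T_b}+4LD\,\beta(b).
\end{split}
\end{equation}
\end{theorem}

The first line is the usual bound for $nT_b$ independent observations, and the second does not involve the complexity of $\Fcal$. Condition~\eqref{growth} holds if $\Fcal$ is convex, $R$ is $2\gamma$-strongly convex on it and $f_\star$ is the minimizer, whether or not the model is correct. For the squared loss it holds for every class with $f_\star=\bar p$, provided $\mu_1\ge\gamma\mu$.

If $\Fcal-f_\star$ lies in a space of dimension $M$, expanding in an orthonormal basis gives $\Rad_N(\Fcal-f_\star,c)\le M/(4cN)$. For independent periods the estimation error in~\eqref{oracle} is then at most
\[
 \frac{2\kappa^2L^2}{\gamma}\Big(\frac{16M}{nT}+\frac1T\Big).
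\]
Thus arbitrary dependence costs no more than adding order $n$ parameters. Known complexity bounds for sparse models, kernel classes or neural networks can be inserted in the same way. Because Theorem~\ref{thm_decomp} allows fractional marks, the proof also covers outcomes $y\in[0,1]$ with the loss $y\Lcal(f,1)+(1-y)\Lcal(f,0)$, and hence least squares with bounded responses.

\subsection{The minimax risk}\label{sec_minimax}

An oracle inequality compares upper bounds. The next result compares the two statistical problems themselves. Fix $\mu$, $\kappa$ and a nonempty class $\Pcal$ of curves with values in $[1/4,3/4]$. Any other compact subinterval of $(0,1)$ changes only the constants. Let $\Mind(N)$ be the minimax value of $\E\|\hat p-p\|^2$ over $p\in\Pcal$, given $N$ independent pairs with $z\sim\mu$ and $\Pa(y=1\mid z)=p(z)$. Let $\Mdep(n,T)$ be the minimax value of $\E\|\hat p-\bar p\|^2$ given $T$ independent periods, the maximum being over all laws of a period that satisfy Assumption~\ref{ass}, $\mu_1\ge\mu/\kappa$ and $\bar p\in\Pcal$. For $\kappa=1$ these are all labelings of $n$ i.i.d.\ covariates whose margin lies in $\Pcal$.

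\begin{theorem}[The price of dependence]\label{thm_minimax}
There are constants $c,C>0$ that depend only on $\kappa$ such that the following hold for all $n,T\ge1$.
\begin{enumerate}
\item\label{minimax_any} \emph{Every class.}
\[ \Mind(nT)\ \le\ \Mdep(n,T)\ \le\ C\Big(\Mind(\lfloor cnT\rfloor)+\frac1T\Big). \]
\item\label{minimax_convex} \emph{Convex classes.} If $\Pcal$ is convex with diameter $d_\Pcal$ in $L^2(\mu)$, then
\[ \frac1{512}\Big(\Mind(nT)+\frac{d_\Pcal^2}T\Big)\ \le\ \Mdep(n,T)\ \le\ C\Big(\Mind(nT)+\frac1T\Big). \]
\end{enumerate}
Both upper bounds are attained by pooled least squares over a finite subset of $\Pcal$.
\end{theorem}

For a convex class with $\Mind(nT)\ge1/T$, the worst dependence costs only a constant factor. For a H\"older ball of smoothness $s$ on $[0,1]^d$ with uniform $\mu$, the classical rate $\Mind(N)\asymp N^{-2s/(2s+d)}$ gives
\[ \Mdep(n,T)\asymp(nT)^{-2s/(2s+d)}+T^{-1}. \]
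This is the rate of the random-effects model, so no other form of dependence is more harmful in order. The proof of the lower bound shows that a common shock with two states suffices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rare events}\label{sec_rare}

The noise in~\eqref{identity} has one point per candidate, however few the events are, and the losses~\eqref{losses} are not Lipschitz near zero. For rare events we need a comparison with noise whose variance follows the frequency of the events. Let $\sigma\coloneqq\kappa\,\mu\otimes(\delta_0+\delta_1)$, a measure on $\Xcal$ of mass $2\kappa$.

\begin{theorem}[Poisson decomposition]\label{thm_poisson}
Let Assumption~\ref{ass} hold, let $A\ge16$ and put $\Gamma\coloneqq10A/\log A$. On an extension of the probability space there are nonnegative random measures $X',X''$ with $X=X'+X''$ and a random function $h:\Xcal\to[0,\Gamma]$ with the following properties.
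\begin{enumerate}
\item\label{poisson_mean} \emph{Means.} $\E X'=(\E h)\,\sigma$ and $\E X''(\Xcal)\le\kappa\e^{-A/3}$.
\item\label{poisson_exp} \emph{Exponential inequality.} For every $g:\Xcal\to\R$ with $\nu(\e^g)<\infty$,
\[ \E\exp\Big\{\frac n\Gamma\Big(X'(g)-\int h\,(\e^g-1)\,d\sigma\Big)\Big\}\le1 . \]
\end{enumerate}
\end{theorem}

If $nX$ were a Poisson process given $h$, with intensity $nh\sigma$, part~\ref{poisson_exp} would hold with equality for $X'=X$ and $\Gamma=1$. The theorem says that, outside a remainder of exponentially small mass, an arbitrary labeling fluctuates no more than such a process with its points arriving in groups of size $\Gamma$.

For either loss in~\eqref{losses}, let $f^\circ$ be the index that fits $\bar p$ exactly, so $f^\circ=\bar p$ or $f^\circ=-\log\bar p$. Put
\[
 \Ecal(f)\coloneqq R(f)-R(f^\circ),\qquad \mathsf H^2(p)\coloneqq\int\big(\sqrt p-\sqrt{\bar p}\big)^2d\mu_1 .
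\]
The excess risk $\Ecal(f)$ is the Poisson or Bernoulli Kullback--Leibler divergence between $\bar p$ and the model, integrated against $\mu_1$.

\begin{theorem}[The price of dependence for rare events]\label{thm_rare}
Let $T\ge16$.
\begin{enumerate}
\item\label{rare_upper} \emph{Upper bound.} Let Assumption~\ref{ass} hold, and let $\Fcal$ be a class of nonnegative indices covered by $Q$ balls of radius $1/T$ in the supremum norm. For either loss in~\eqref{losses}, every fit~\eqref{fit} satisfies
\[
 \E\,\mathsf H^2(p_{\hat f})\le6\big(\Ecal(f_0)+\epsilon\big)+C\,\frac{\log T}{\log\log T}\Big(\frac{\log Q}{nT_b}+\frac\kappa{T_b}\Big)+48\sqrt{\kappa\beta(b)},
\]
with a universal constant $C$.
\item\label{rare_lower} \emph{Lower bound.} Let $k$ be an integer with $1\le k\le n$ and $k^k\le T/2$. There are $2^n$ laws of a period, each with $n$ items and i.i.d.\ covariates, such that for independent periods every estimator $\hat p$ has
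\[ \E\,\mathsf H^2(\hat p)\ge\frac{k}{120\,T} \]
under one of them. With the same curves and independent items, the risk $1/T$ is attainable.
\end{enumerate}
\end{theorem}

For $n\ge\log T$ the largest admissible $k$ is asymptotic to $\log T/\log\log T$. Part~\ref{rare_upper}, applied to the $2^n$ curves of part~\ref{rare_lower}, gives a risk of order $\log T/(T\log\log T)$. The factor in part~\ref{rare_upper} therefore has the optimal order. The loss is caused by events that occur in groups wherever several covariates happen to fall close together, a mechanism that a random-effects model cannot express.

\begin{corollary}[Sum-of-squares fits]\label{cor_sos}
Let Assumption~\ref{ass} hold, $T\ge16$, $\lambda>0$ and $0<\|\bm\phi(z)\|_2\le B$ for all $z$. For either loss, problem~\eqref{sos} has a minimizer, and the probability $\hat p$ fitted by any measurable minimizer satisfies
\[
\begin{split}
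 \E\,\mathsf H^2(\hat p)\le{}&6\inf_{\bm U\succeq\bm 0}\big\{\Ecal(\ell_{\bm U})+\lambda\tr\bm U\big\}\\
 &+C\,\frac{\log T}{\log\log T}\Big(\frac{M\log(1+2B^2T/\lambda)}{nT_b}+\frac\kappa{T_b}\Big)+48\sqrt{\kappa\beta(b)}.
\end{split}
\]
\end{corollary}

The infimum is a penalized form of the dictionary gap of \citet{schneider26}. Under geometric mixing a lag $b$ of order $\log T$ makes the last term of order $1/T$. The estimation error then vanishes as soon as $T\to\infty$ and $M$ is small relative to $nT$, up to logarithms. The matrix $\bm U$ need not be identified.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec_conclusion}

The number of periods and the number of items govern different parts of the error. The number of periods sets a floor of order $1/T$, already present for a constant curve. The complexity of the model is paid for out of all $nT$ item-periods, whatever the dependence between the events. For rare events the sum of the two parts is multiplied by a factor whose worst-case order is $\log T/\log\log T$.

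The results have limits. Assumption~\ref{ass} excludes a continuous covariate shared by all items of a period, and it does not in general cover ranks computed within the period. Both occur in the application of \citet{schneider26}, so the theorems show that a fit of that size can work without certifying that particular fit. We use $\beta$-mixing, which is stronger than the strong mixing of that paper. The bounds hold for the worst dependence and are uninformative for event rates below $1/T$, where a crash that has not yet been observed could account for most of the expected events. Finally, they concern integrated error. Pointwise confidence bands with more parameters than periods remain open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proofs}\label{app_proofs}

\subsection{Auxiliary results}

The first lemma is the contraction principle with an offset \citep{meirzhang03}.

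\begin{lemma}\label{lem_contr}
Let $\varphi_1,\dots,\varphi_N$ be $L$-Lipschitz on an interval, let $u_{j,k}$ be bounded numbers in that interval, and let $a_k\ge0$. For independent uniform signs $\eta_j$,
\[ \E\sup_k\Big\{\sum_j\eta_j\varphi_j(u_{j,k})-a_k\Big\}\le\E\sup_k\Big\{L\sum_j\eta_ju_{j,k}-a_k\Big\}. \]
\end{lemma}

\begin{proof}
Condition on all signs but $\eta_j$ and collect the other terms in $S_k$. The conditional mean of the supremum is $\frac12\sup_{k,l}\{S_k+S_l+\varphi_j(u_{j,k})-\varphi_j(u_{j,l})\}$, which is at most $\frac12\sup_{k,l}\{S_k+S_l+L|u_{j,k}-u_{j,l}|\}$. By symmetry in $k$ and $l$ the absolute value can be dropped, which replaces $\varphi_j(u)$ by $Lu$. Repeat for every $j$.
\end{proof}

The second lemma reduces mixing to independence. It uses the following form of Berbee's coupling \citep[Proposition~2]{doukhanetal95}. Let $Y_1,Y_2,\dots$ take values in a standard Borel space, and let the $\beta$-coefficient between $Y_j$ and $(Y_1,\dots,Y_{j-1})$ be at most $\beta$ for every $j$. Then on an extension of the space there are independent $Y_j^*$, each with the law of $Y_j$, such that $\Pa(Y_j\ne Y_j^*)\le\beta$.

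\begin{lemma}\label{lem_block}
Let $Z(X)\coloneqq\sup_k\{X(g_k)+a_k\}$ for a countable family with $\sup_ka_k<\infty$ and $-G_0\le g_k\le G$, where $G_0\ge0$ is a constant and $G\ge0$ is $\nu$-integrable. Let $\hat X^*$ be the average of $T_b$ independent copies of $X_1$. Then
\[ \E Z(\hat X)\le\E Z(\hat X^*)+G_0\beta(b)+\sup\big\{\nu'(G):0\le\nu'\le\nu,\ \nu'(\Xcal)\le\beta(b)\big\}. \]
\end{lemma}

\begin{proof}
Split $\{1,\dots,T\}$ into its residue classes modulo $b$. Since $Z$ is convex, it suffices to bound $\E Z(\hat X_I)$ for the average $\hat X_I$ over one class $I$, and $|I|\ge T_b$. Couple $(\xi_t)_{t\in I}$ with independent $\xi_t^*$, whose average measure is $\hat X_I^*$. Then
\[ Z(\hat X_I)\le Z(\hat X_I^*)+\frac1{|I|}\sum_{t\in I}\one_{\{\xi_t\ne\xi_t^*\}}\big(X_t(G)+G_0\big). \]
The measure $\E[\one_{\{\xi_t\ne\xi_t^*\}}X_t]$ is at most $\nu$ and has mass at most $\beta(b)$. Finally, $\hat X_I^*$ is the mean of the averages over all subsets of $I$ of size $T_b$, so $\E Z(\hat X_I^*)\le\E Z(\hat X^*)$ by convexity.
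\end{proof}

\subsection{Proofs for Section~\ref{sec_theory}}

\begin{proof}[Proof of Theorem~\ref{thm_decomp}]
\ref{decomp_one}: Let $\mathsf u$ be the uniform law on $\{-1,1\}$. We construct $w_i=(\eta_i,z_i')$ for $i=n,n-1,\dots,1$ and maintain the following statement.
\begin{quote}
$({\rm I}_i)$ The pairs $w_{i+1},\dots,w_n$ are independent with law $\mathsf u\otimes\mu$, and jointly they are independent of $(z_1,\dots,z_i)$.
\end{quote}
Statement $({\rm I}_n)$ is empty. Suppose that $({\rm I}_i)$ holds and put $\zeta_i\coloneqq(z_1,\dots,z_{i-1},w_{i+1},\dots,w_n)$. By $({\rm I}_i)$ the law of $z_i$ given $\zeta_i$ is its law given $z_1,\dots,z_{i-1}$, which is at most $\kappa\mu$. Since $0\le v_i\le1$, the Radon--Nikodym theorem gives a jointly measurable $u_i(z)=u_i(z,\zeta_i)\in[0,\kappa]$ with
\begin{equation}\label{ui}
 \E[v_ig(z_i)\mid\zeta_i]=\int gu_i\,d\mu\qquad\text{for all bounded }g .
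\end{equation}
Put $\bar u_i\coloneqq\int u_i\,d\mu=\E[v_i\mid\zeta_i]\le1$. Given $\Scal$ and $w_{i+1},\dots,w_n$, draw $w_i$ from
\begin{equation}\label{kernel}
 \frac{v_i}{2\kappa}\,\delta_{1}\otimes\delta_{z_i}+\frac1{2\kappa}\,\delta_{-1}\otimes(u_i\mu)+\alpha_i\,\mathsf u\otimes\Big(\Big(1-\frac{u_i}\kappa\Big)\mu\Big),\qquad \alpha_i\coloneqq\frac{2\kappa-v_i-\bar u_i}{2(\kappa-\bar u_i)} .
\end{equation}
On the event $\bar u_i=\kappa$ we have $v_i=\bar u_i=\kappa=1$ almost surely, the third measure vanishes, and we set $\alpha_i\coloneqq1$. In all cases $\alpha_i\ge0$, and~\eqref{kernel} has mass $(v_i+\bar u_i)/(2\kappa)+\alpha_i(\kappa-\bar u_i)/\kappa=1$.

Average~\eqref{kernel} given $\zeta_i$. By~\eqref{ui} the first term becomes $\frac1{2\kappa}\delta_1\otimes(u_i\mu)$, so the first two terms add to $\mathsf u\otimes(u_i\mu/\kappa)$. Since $\E[\alpha_i\mid\zeta_i]=1$, the total is $\mathsf u\otimes\mu$. Hence $w_i$ has law $\mathsf u\otimes\mu$ and is independent of $\zeta_i$. Together with $({\rm I}_i)$ this gives $({\rm I}_{i-1})$. At the end, $({\rm I}_0)$ says that $w_1,\dots,w_n$ define a copy of $W_n$.

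The third term of~\eqref{kernel} is symmetric in the sign, so
\[ 2\kappa\,\E\big[\eta_ig(z_i')\mid\Scal,w_{i+1},\dots,w_n\big]=v_ig(z_i)-\int gu_i\,d\mu . \]
Take the conditional expectation given $\Scal$ and average over $i$. This is~\eqref{identity} with $h(z)\coloneqq\frac1n\sum_i\E[u_i(z,\zeta_i)\mid\Scal]\in[0,\kappa]$.

\ref{decomp_many}: Carry out the construction independently for the $T$ copies. Let $\bar h$ be the average of the $T$ functions and $\Scal_T$ the $\sigma$-algebra of all covariates and marks. The $nT$ signed points are independent, and taking expectations in~\eqref{identity} gives $\E V=(\E h)\mu$. Therefore
\[ (\hat V-\E V)(g_k)=\int(\bar h-\E h)\,g_k\,d\mu+2\kappa\,\E\big[W_{nT}(g_k)\mid\Scal_T\big]. \]
A variable in $[0,\kappa]$ has variance at most $\kappa^2/4$, so $\E\|\bar h-\E h\|^2\le\kappa^2/(4T)$. The integral is at most $\|\bar h-\E h\|\,\|g_k\|$, which in turn is at most $\gamma\|g_k\|^2+\|\bar h-\E h\|^2/(4\gamma)$. A supremum of conditional expectations is at most the conditional expectation of the supremum. The two bounds on the integral now give~\eqref{uniform} and~\eqref{offset}.
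\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_erm}]
Put $e_f(z,y)\coloneqq\Lcal(f(z),y)-\Lcal(f_\star(z),y)$, so that $\nu(e_f)=R(f)-R(f_\star)$ and $|e_f|\le L|f-f_\star|\le LD$. Let
\[ Z(X)\coloneqq\sup_{f\in\Fcal}\big\{2(\nu-X)(e_f)-\gamma\|f-f_\star\|^2\big\}. \]
By~\eqref{growth} and~\eqref{fit},
\[ \nu(e_{\hat f})\le2\nu(e_{\hat f})-\gamma\|\hat f-f_\star\|^2\le Z(\hat X)+2\hat X(e_{\hat f})\le Z(\hat X)+2\hat X(e_{f_0})+2\epsilon . \]
The mean of $\hat X(e_{f_0})$ is $R(f_0)-R(f_\star)$. Lemma~\ref{lem_block} with $G=G_0=2LD$ gives $\E Z(\hat X)\le\E Z(\hat X^*)+4LD\beta(b)$.

For $y\in\{0,1\}$ let $\hat V^y\coloneqq\hat X^*(\cdot\times\{y\})$. By Assumption~\ref{ass} it is an average of $T_b$ independent measures as in Theorem~\ref{thm_decomp}, with marks $v_i=c_i\one_{\{y_i=y\}}$. Put $g_f^y\coloneqq-2e_f(\cdot,y)$, so that $\|g_f^y\|^2\le4L^2\|f-f_\star\|^2$. Then
\[ Z(\hat X^*)\le\sum_{y=0}^1\sup_{f\in\Fcal}\Big\{(\hat V^y-\E\hat V^y)(g^y_f)-\frac{\gamma}{16L^2}\|g_f^y\|^2-\frac\gamma4\|f-f_\star\|^2\Big\}. \]
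Apply~\eqref{offset}, and then Lemma~\ref{lem_contr} given the points $z_j'$. Centering $f$ at $f_\star$ adds a term of mean zero. Each of the two suprema thus has mean at most
\[ \frac{\kappa^2L^2}{\gamma T_b}+\E\sup_{f\in\Fcal}\Big\{4\kappa L\,W_{nT_b}(f-f_\star)-\frac\gamma4\|f-f_\star\|^2\Big\}=\frac{\kappa^2L^2}{\gamma T_b}+4\kappa L\,\Rad_{nT_b}\Big(\Fcal-f_\star,\frac\gamma{16\kappa L}\Big). \]
Adding the terms gives~\eqref{oracle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_minimax}]
\emph{Upper bounds.} Put $N\coloneqq nT$, $c_0\coloneqq1/(32\kappa^2)$ and $c\coloneqq c_0^2/88$. For part~\ref{minimax_any} let $N'\coloneqq\lfloor cN\rfloor$ and $\vartheta\coloneqq1$. For part~\ref{minimax_convex} let $N'\coloneqq N$ and $\vartheta\coloneqq\sqrt c$. In both cases $N'\vartheta^2\le cN$. Define $\delta>0$ by
\[ \delta^2\coloneqq8\vartheta^{-2}\,\Mind(N')+1/T . \]

We first bound local packing numbers. Let $p\in\Pcal$, and let $f_1,\dots,f_J\in\Pcal$, $J\ge2$, lie within distance $\rho$ of $p$ and have mutual distances at least $\delta$. The curves $p_j\coloneqq p+\vartheta(f_j-p)$ belong to $\Pcal$ and have mutual distances at least $\vartheta\delta$. Some estimator based on $N'$ independent pairs has risk at most $\vartheta^2\delta^2/8$ on $\Pcal$. By Markov's inequality, the $p_j$ nearest to it is the true one with probability at least $1/2$. The Kullback--Leibler divergence of the law of $N'$ pairs under $p_j$ from their law under $p$ is at most
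\[ N'\int\frac{(p_j-p)^2}{p(1-p)}\,d\mu\le\frac{16}3N'\vartheta^2\rho^2 . \]
The same number bounds the mutual information between a uniform index $j$ and the data. Fano's inequality gives $\frac12\log J\le\frac{16}3cN\rho^2+\log2$, and hence
\begin{equation}\label{packing}
 J\le4\exp(a\rho^2/2),\qquad a\coloneqq c_0^2N/4 .
\end{equation}
The bound is trivial for $J\le1$. Since $\Pcal$ is bounded, it has a finite maximal $\delta$-separated subset $\Ncal$, and every member of $\Pcal$ is within $\delta$ of $\Ncal$.

Next we bound the complexity of $\Ncal-\bar p$. For $|g|\le1$ and $s\coloneqq c_0N/2$, the inequality $\cosh x\le1+x^2$ on $[-1,1]$ gives
\[ \E\exp\big\{s\big(W_N(g)-c_0\|g\|^2\big)\big\}\le\exp\big(Nc_0^2\|g\|^2/4-Nc_0^2\|g\|^2/2\big)=\e^{-a\|g\|^2}. \]
By~\eqref{packing} with $p=\bar p$,
\[ \sum_{f\in\Ncal}\e^{-a\|f-\bar p\|^2}=\int_0^\infty a\e^{-au}\,\#\{f\in\Ncal:\|f-\bar p\|^2\le u\}\,du\le8 . \]
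Jensen's inequality now gives $\Rad_N(\Ncal-\bar p,c_0)\le(\log8)/s$.

Let $\hat f$ minimize the pooled squared loss over $\Ncal$. Here $R(f)-R(\bar p)=\int(f-\bar p)^2d\mu_1$ lies between $\|f-\bar p\|^2/\kappa$ and $\kappa\|f-\bar p\|^2$. Theorem~\ref{thm_erm} applies with $f_\star=\bar p$, $L=2$, $\gamma=1/\kappa$, $b=1$ and $f_0$ a point of $\Ncal$ nearest to $\bar p$. It yields
\[ \frac1\kappa\,\E\|\hat f-\bar p\|^2\le2\kappa\delta^2+\frac{32\kappa\log8}{c_0N}+\frac{8\kappa^3}T . \]
Since $N\ge T$, both upper bounds follow.

\emph{Lower bounds.} Periods of $n$ independent items are admissible, so $\Mdep(n,T)\ge\Mind(nT)$. Now let $\Pcal$ be convex, $p,q\in\Pcal$ and $\tau\coloneqq1/(8\sqrt T)$. In each period a coin with success probability $\frac12+\tau$ or $\frac12-\tau$ selects the curve $p$ or $q$, and $n$ independent items are drawn with that curve. The two resulting margins lie in $\Pcal$, at distance $2\tau\|p-q\|$. The Kullback--Leibler divergence between the two laws of the $T$ coins is at most $4T\tau^2/(\frac14-\tau^2)\le\frac12$. By Pinsker's inequality the two laws of the data are within $1/2$ in total variation. Under one of them, therefore, any estimator errs by at least $\tau\|p-q\|$ with probability at least $1/4$. This gives $\Mdep(n,T)\ge d_\Pcal^2/(256T)$. Average the two lower bounds.
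\end{proof}

\subsection{Proofs for Section~\ref{sec_rare}}

Write $x_i\coloneqq(z_i,y_i)$. The next lemma draws from a period a subset of items with predictable intensity at most one. Each item has a level, and low levels are given priority.

\begin{lemma}[One pass]\label{lem_pass}
Let Assumption~\ref{ass} hold, let $J\ge1$, and let $j_1,\dots,j_n\in\{0,\dots,J\}$ be arbitrary random variables on the same space, with $j_i=J$ whenever $c_i=0$. Put $\pi_j\coloneqq\frac1n\sum_i\Pa(j_i\le j)$. On an extension of the space there are indicators $s_i\le\one_{\{j_i<J\}}$ and a random function $h:\Xcal\to[0,1]$ such that $Y\coloneqq\frac1n\sum_is_i\delta_{x_i}$ satisfies $\E Y=(\E h)\sigma$,
\begin{equation}\label{passexp}
 \E\exp\Big\{n\Big(Y(g)-\int h\,(\e^g-1)\,d\sigma\Big)\Big\}\le1\qquad\text{whenever }\nu(\e^g)<\infty,
\end{equation}
and, for all $j<J$ and $A>0$,
\begin{equation}\label{passmass}
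 a_j\coloneqq\frac1n\sum_i\Pa(s_i=1,\ j_i\le j)\ \ge\ \frac1A\Big(\pi_j\log A-(\log2)\sum_{l\le j}\pi_l\Big)-2\kappa\e^{-A}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Revealing the items.} Order the steps $(l,i)$, $0\le l<J$, $1\le i\le n$, lexicographically. At step $(l,i)$ reveal $\omega_{l,i}\coloneqq x_i$ if $j_i=l$, and a blank symbol $\ast$ otherwise.

The law of any initial segment of $\omega$ has a density at most one with respect to the corresponding power of $\sigma+\delta_\ast$. To see this, fix the positions of the nonblank entries. With probability one they belong to distinct items, forming a set $I$. The law of these entries, restricted to that pattern, is at most the law of $(x_i)_{i\in I}$. Applying~\eqref{smooth} successively, from the largest index in $I$ downward, bounds the law of $(z_i)_{i\in I}$ by $(\kappa\mu)^{\otimes I}$. The law of $(x_i)_{i\in I}$ is therefore at most $\sigma^{\otimes I}$.

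Let $\psi_{l,i}$ be the conditional density of $\omega_{l,i}$ given the earlier steps, the ratio of two consecutive joint densities. Then $\psi_{l,i}(\ast)=1-\int\psi_{l,i}\,d\sigma$. On $\Xcal$ put $\Psi_{j,i}\coloneqq\sum_{l\le j}\psi_{l,i}$ and $\Psi_{-1,i}\coloneqq0$. Then
\begin{equation}\label{Psimass}
 \frac1n\sum_i\E\int\Psi_{j,i}\,d\sigma=\pi_j .
\end{equation}

\emph{The subset.} Let $\psi'_{l,i}\coloneqq\min\{\Psi_{l,i},1\}-\min\{\Psi_{l-1,i},1\}$. It lies between $0$ and $\psi_{l,i}$ and is known before step $(l,i)$. If $j_i=l<J$, set $s_i=1$ with probability $\psi'_{l,i}(x_i)/\psi_{l,i}(x_i)$, using a new independent uniform variable at each step. Otherwise set $s_i=0$. Given the earlier entries of $\omega$ and the earlier uniform variables, a point is selected at step $(l,i)$ according to the subprobability measure $\psi'_{l,i}\sigma$. The conditional mean of $\exp\{\one_{\{j_i=l\}}s_ig(x_i)\}$ is thus
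\[ 1+\int\psi'_{l,i}(\e^g-1)\,d\sigma\le\exp\int\psi'_{l,i}(\e^g-1)\,d\sigma . \]
The integral is finite almost surely, because only present items are selected and $\nu(\e^g)<\infty$. Successive conditioning gives~\eqref{passexp} and $\E Y=(\E h)\sigma$ for
\[ h\coloneqq\frac1n\sum_{l,i}\psi'_{l,i}=\frac1n\sum_i\min\{\Psi_{J-1,i},1\}\in[0,1]. \]
In the same way,
\begin{equation}\label{aj}
 a_j=\frac1n\sum_i\E\int\min\{\Psi_{j,i},1\}\,d\sigma .
\end{equation}

\emph{Its size.} Every joint density $F$ above satisfies $F\le1$ and has a finite reference measure. Hence $\log F$, evaluated at $\omega$, is integrable with nonpositive mean. Apply this to the segment that ends at step $(j,n)$. The chain rule and the inequality $u\log u\ge u-1$ at $u=\psi_{l,i}(\ast)$ give
\begin{equation}\label{entropy}
 0\ge\sum_i\sum_{l\le j}\E\int\big(\psi_{l,i}\log\psi_{l,i}-\psi_{l,i}\big)\,d\sigma .
\end{equation}
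The weights $2^{-(j-l+1)}$, $0\le l\le j$, sum to less than one. The log-sum inequality with these weights gives, pointwise,
\[ \sum_{l\le j}\psi_{l,i}\log\psi_{l,i}\ge\Psi_{j,i}\log\Psi_{j,i}-(\log2)\sum_{l\le j}(j-l+1)\psi_{l,i}=\Psi_{j,i}\log\Psi_{j,i}-(\log2)\sum_{l\le j}\Psi_{l,i}. \]
For $u\ge0$ and $x>0$ we have $u\log u-u\ge u\log x-x$. Taking $x=A$ if $u\ge1$ and $x=A\e^{-A}$ if $u<1$ shows that
\[ u\log u-u\ge u\log A-A\min\{u,1\}-A\e^{-A}. \]
Insert both inequalities in~\eqref{entropy}, with $u=\Psi_{j,i}$, and divide by $n$. By~\eqref{Psimass}, \eqref{aj} and $\sigma(\Xcal)=2\kappa$,
\[ 0\ge\pi_j\log A-Aa_j-2\kappa A\e^{-A}-(\log2)\sum_{l\le j}\pi_l , \]
which is~\eqref{passmass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_poisson}]
Put $\theta\coloneqq\log(A/4)/A$, $J\coloneqq\lceil A/2\rceil$ and $K\coloneqq\lceil2A/\theta\rceil$. Since $A\ge16$, we have $1/A\le\theta\le1$ and $\log(A/4)\ge\frac12\log A$. Hence
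\[ K/J\le4/\theta+2/A\le5/\theta\le\Gamma . \]
Start the present items at level $0$ and the absent ones at level $J$. Apply Lemma~\ref{lem_pass} $K$ times, and after each pass raise the level of every selected item by one. An item at level $J$ is not selected again. Let $Y^k$ and $h^k$ be the output of pass $k$, and define
\[ X'\coloneqq\frac1J\sum_{k\le K}Y^k,\qquad X''\coloneqq X-X',\qquad h\coloneqq\frac1J\sum_{k\le K}h^k . \]
No item is selected more than $J$ times, so $X''\ge0$. Moreover $0\le h\le K/J\le\Gamma$ and $\E X'=(\E h)\sigma$.

\ref{poisson_exp}: The variable $\frac{nJ}K\big(X'(g)-\int h(\e^g-1)\,d\sigma\big)$ is the average of the $K$ exponents in~\eqref{passexp}. By convexity its exponential has mean at most one. By Jensen's inequality this remains true after the variable is multiplied by $K/(J\Gamma)\le1$.

\ref{poisson_mean}: It remains to bound the mass of $X''$. Consider the potential
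\[ \Phi\coloneqq\sum_{j<J}2^{-j}\pi_j=\frac1n\sum_i\E\sum_{j_i\le j<J}2^{-j}, \]
which is initially at most $2$. Multiply~\eqref{passmass} by $2^{-j}$ and sum over $j<J$. Since $\sum_{j<J}2^{-j}\sum_{l\le j}\pi_l\le2\Phi$,
\[ \sum_{j<J}2^{-j}a_j\ge\theta\Phi-4\kappa\e^{-A}. \]
Selecting an item of level $l$ lowers its contribution to the potential by $2^{-l}\ge\frac12\sum_{l\le j<J}2^{-j}$. A pass therefore lowers $\Phi$ by at least $\frac12\sum_{j<J}2^{-j}a_j$, and the new potential is at most $(1-\theta/2)\Phi+2\kappa\e^{-A}$. After $K$ passes,
\[ \Phi\le2\e^{-\theta K/2}+4\kappa\e^{-A}/\theta\le6\kappa A\e^{-A}. \]
Only items whose final level is below $J$ contribute to $X''$, each with mass at most $1/n$. Thus, for the final levels,
\[ \E X''(\Xcal)\le\pi_{J-1}\le2^{J-1}\Phi\le6\kappa A\,2^{A/2}\e^{-A}\le\kappa\e^{-A/3}. \]
The last step is $\log(6A)\le(\frac23-\frac12\log2)A$, which holds for $A\ge16$.
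\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rare}]
\ref{rare_upper}: \emph{Properties of the losses.} For an index $f\ge0$ let $e_f\coloneqq\Lcal(f,y)-\Lcal(f^\circ,y)$ where $\bar p_y(z)>0$, and $e_f\coloneqq0$ on the remaining $\nu$-null set. Put $r_f\coloneqq\e^{-e_f/2}$. At every $z$,
\begin{equation}\label{rfacts}
 \sum_y\bar p_yr_f^2\le1,\qquad 1-\sum_y\bar p_yr_f\ge\tfrac13\big(\sqrt{p_f}-\sqrt{\bar p}\big)^2 .
\end{equation}
For $\Lcal^{\log}$, $r_f^2$ is the ratio of two Bernoulli laws. This gives the first inequality, and the left-hand side of the second is half their squared Hellinger distance. For $\Lcal^{\rm Po}$, the first sum is at most $\e^{\bar p-f}(1-\bar p+f)\le1$, and
\[ \sum_y\bar p_yr_f=\e^{(\bar p-f)/2}\big(1-\bar p+\sqrt{\bar pf}\big)\le\exp\big\{-\tfrac12(\sqrt f-\sqrt{\bar p})^2\big\}. \]
Replacing $f$ by $\min\{f,1\}$ can only increase the last expression, and $\e^{-u/2}\le1-u/3$ on $[0,1]$. This proves~\eqref{rfacts}. With $\Dcal(f)\coloneqq\nu(1-r_f)$ it follows that
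\begin{equation}\label{Dfacts}
 \mathsf H^2(p_f)\le3\Dcal(f),\qquad \nu\big((r_f-1)^2\big)\le2\Dcal(f).
\end{equation}

Let $g_f\coloneqq\log\frac{1+r_f}2$, and let $G\coloneqq\frac12\log(1/\bar p_y)$ where $\bar p_y>0$ and $G\coloneqq0$ elsewhere. Concavity of the logarithm and~\eqref{rfacts} give $g_f\ge-e_f/4$ and $-\log2\le g_f\le G$. Also $\nu(\e^{g_f})\le1$. A measure $0\le\nu'\le\nu$ has a density $u\le\bar p_y$ with respect to $\sigma$, because $\mu_1\le\kappa\mu$. Since $u\log(1/u)\le\sqrt u$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{envelope}
 \nu'(G)\le\tfrac12\int\sqrt u\,d\sigma\le\sqrt{\kappa\,\nu'(\Xcal)} .
\end{equation}

\emph{Reduction to a finite maximum.} Adding $1/T$ to the centers of the covering balls that meet $\Fcal$ gives a set $\Ncal$ of at most $Q$ nonnegative indices such that every $f\in\Fcal$ has an $f'\in\Ncal$ with $f\le f'\le f+2/T$. For both losses this implies $e_{f'}\le e_f+2/T$ and $(\sqrt{p_{f'}}-\sqrt{p_f})^2\le|p_{f'}-p_f|\le2/T$. Define
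\[ Z(X)\coloneqq\max_{f\in\Ncal}\big\{X(g_f)+\tfrac14\Dcal(f)\big\}. \]
We may assume $\Ecal(f_0)<\infty$. For the index $\hat f'\in\Ncal$ that belongs to $\hat f$, condition~\eqref{fit} gives
\[ \Dcal(\hat f')\le4Z(\hat X)+\hat X(e_{\hat f'})\le4Z(\hat X)+\hat X(e_{f_0})+\epsilon+2/T . \]
By~\eqref{Dfacts}, $\mathsf H^2(p_{\hat f})\le6\Dcal(\hat f')+4/T$. Take expectations, and use Lemma~\ref{lem_block} with $G_0=\log2$ and~\eqref{envelope}. This yields
\begin{equation}\label{reduced}
 \E\,\mathsf H^2(p_{\hat f})\le6\big(\Ecal(f_0)+\epsilon\big)+24\,\E Z(\hat X^*)+48\sqrt{\kappa\beta(b)}+16/T .
\end{equation}

\emph{Independent periods.} Apply Theorem~\ref{thm_poisson} with $A\coloneqq6\log T\ge16$ independently to the $T_b$ periods of $\hat X^*$. Let $\hat X'$, $\hat X''$ and $\bar h$ be the averages of the outputs, and put $w\coloneqq\E h$ and $\nu''\coloneqq\E X''$. Then $w\sigma=\nu-\nu''$, $\nu''(\Xcal)\le\kappa/T^2$ and $\Gamma\le60\log T/\log\log T$. Independence and Theorem~\ref{thm_poisson}\ref{poisson_exp} show that
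\[ S_f\coloneqq\hat X'(g_f)-\tfrac12\int\bar h\,(r_f-1)\,d\sigma \]
satisfies $\E\exp(nT_bS_f/\Gamma)\le1$. By Jensen's inequality, $\E\max_{f\in\Ncal}S_f\le\Gamma\log Q/(nT_b)$.

Let $\chi^2\coloneqq\int_{\{w>0\}}(\bar h-w)^2/w\,d\sigma$. Almost surely $\bar h=0$ $\sigma$-a.e.\ on $\{w=0\}$. The variance of $h(x)$ is at most $\Gamma w(x)$, so $\E\chi^2\le2\kappa\Gamma/T_b$. Using $r_f\ge0$, $w\sigma\le\nu$, the Cauchy--Schwarz inequality and~\eqref{Dfacts},
\[
\begin{split}
 \tfrac12\int\bar h\,(r_f-1)\,d\sigma&=\tfrac12(\nu-\nu'')(r_f-1)+\tfrac12\int(\bar h-w)(r_f-1)\,d\sigma\\
 &\le-\tfrac12\Dcal(f)+\tfrac12\nu''(\Xcal)+\tfrac12\chi\sqrt{2\Dcal(f)}\\
 &\le-\tfrac14\Dcal(f)+\tfrac12\nu''(\Xcal)+\tfrac12\chi^2 .
\end{split}
\]
Therefore $Z(\hat X^*)\le\max_{f\in\Ncal}S_f+\frac12\chi^2+\frac12\nu''(\Xcal)+\hat X''(G)$. By~\eqref{envelope} the last term has mean at most $\kappa/T$, so
\[ \E Z(\hat X^*)\le\frac{\Gamma\log Q}{nT_b}+\frac{\kappa\Gamma}{T_b}+\frac{2\kappa}T . \]
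Inserting this in~\eqref{reduced} proves part~\ref{rare_upper}.

\ref{rare_lower}: Let the $n$ covariates be independent and uniform on $\Zcal=\{1,\dots,n\}$, whose elements we call cells. A given cell receives exactly $k$ items with probability
\[ q\coloneqq\binom nkn^{-k}\Big(1-\frac1n\Big)^{n-k}\ge\frac1{\e\,k^k}\ge\frac1{2T}. \]
Call a cell exposed in a period if it receives exactly $k$ items and an independent coin with success probability $1/(2Tq)$ succeeds. This has probability $1/(2T)$. Fix $\bm\vartheta\in\{1/4,3/4\}^n$. In an exposed cell $j$, an independent coin with success probability $\vartheta_j$ decides whether all $k$ items experience the event or none does. There are no other events. A cell holds one item on average, so $\bar p(j)=k\vartheta_j/(2T)$, and $\mu_1$ is uniform.

Give $\bm\vartheta$ the uniform prior. With probability at least $1/2$, cell $j$ is exposed in no period. Given that event, $\vartheta_j$ is uniform and independent of the data, so the conditional mean of $(\sqrt{\hat p(j)}-\sqrt{\bar p(j)})^2$ is at least
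\[ \frac14\Big(\sqrt{\frac{3k}{8T}}-\sqrt{\frac k{8T}}\Big)^2=\frac{(\sqrt3-1)^2k}{32\,T}\ge\frac k{60\,T}. \]
Averaging over $j$ bounds the Bayes risk, and hence the maximal risk, from below by $k/(120T)$.

With independent items, let $\hat p(j)$ be the number of events in cell $j$ divided by $T$. It has mean $\bar p(j)$ and variance at most $\bar p(j)/T$. Since $(\sqrt{\hat p}-\sqrt{\bar p})^2\le(\hat p-\bar p)^2/\bar p$, its risk is at most $1/T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_sos}]
Both losses are nonnegative and lower semicontinuous, and the objective is finite at the identity matrix. The penalty makes it coercive on the cone, so a minimizer $\hat{\bm U}$ exists. The objective at $s\hat{\bm U}$ is finite and differentiable in $s>0$, and its derivative vanishes at $s=1$. With $\hat\ell\coloneqq\ell_{\hat{\bm U}}$ this reads, for the two losses,
\[ \lambda\tr\hat{\bm U}=\hat X(y-\hat\ell),\qquad \lambda\tr\hat{\bm U}=\hat X\Big((1-y)\frac{\hat\ell}{\e^{\hat\ell}-1}-y\hat\ell\Big). \]
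Both right-hand sides are at most one. Hence $\hat\ell$ lies in $\Fcal\coloneqq\{\ell_{\bm U}:\bm U\succeq\bm 0,\ \tr\bm U\le1/\lambda\}$. These matrices lie in a Frobenius ball of radius $1/\lambda$ in dimension $M$, and $|\ell_{\bm U}-\ell_{\bm U'}|\le B^2\|\bm U-\bm U'\|_F$. The volume bound for covering numbers gives $Q\le(1+2B^2T/\lambda)^M$. For every $\bm U\succeq\bm 0$ the fit satisfies~\eqref{fit} with $f_0=\ell_{\bm U}$ and $\epsilon=\lambda\tr\bm U$. Apply Theorem~\ref{thm_rare}\ref{rare_upper} and take the infimum over $\bm U$.
\end{proof}

\end{document}
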